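# Reachability in Symmetric VASS over Arbitrary Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reachability in vector addition systems with states (VASS) whose transitions are invariant under a permutation group $G$ of the coordinates. Kamiński and Lasota proved PSpace-completeness for symmetric and alternating groups, and asked for a classification of all groups. We show that $G$ partitions the coordinates canonically into *cells*, and that the number $\delta$ of cells plays the role of the dimension. The problem always reduces to reachability in $\delta$-dimensional VASS, and it is in PSpace when $\delta\le2$. Conversely, it is hard for level $\Omega(\delta)$ of the fast-growing hierarchy, unless $G$ induces the alternating or symmetric group on all but at most 39 cells. Outside this one family, the level is thus determined up to a constant factor, which is the precision currently available for ordinary VASS.

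## 1. Introduction

A VASS is a finite automaton with nonnegative counters and no zero tests. Its reachability problem is decidable [14] and Ackermann-complete [3, 12, 13]. The complexity depends on the dimension. In dimension $d\ge3$ the problem belongs to the class $\mathcal F_d$ of the fast-growing hierarchy [7], and a recent preprint improves this to $\mathcal F_{d-2}$ for $d\geq5$ [16]. In dimension $2k+3$ it is $\mathcal F_k$-hard [1]. The *level* of the problem, meaning the least $k\geq 3$ for which it lies in $\mathcal F_k$, is therefore $\Theta(d)$.

**Symmetric VASS.** Kamiński and Lasota [10] introduced $G$-VASS, whose transitions are invariant under a group $G\le S_d$. They proved that reachability is PSpace-complete for $S_d$ and $A_d$. Writing $I_n$ for the trivial group of degree $n$, they reduced the case $S_d\wr I_n$ to dimension $n$. They also showed that $I_n\wr S_d$ and the cyclic group $Z_{2n+8}$ are at least as hard as dimensions $(n-1)d$ and $n$, respectively. They asked whether all finite permutation groups can be classified as easy or hard.

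**Contribution.** For a set $X$ of coordinates, let $G[X]$ be the group of elements of $G$ that fix every point outside $X$, viewed as acting on $X$. A *cell* of $G$ is a maximal set $X$ for which $G[X]$ is one of
$$S_n\ (n\ge1),\qquad A_n\ (n\ge3),\qquad \mathrm{AGL}_1(5)\text{ on 5 points},\qquad \mathrm{PGL}_2(5)\text{ on 6 points}.\tag{1}$$
We show that the cells partition the coordinates. Three cells are *linked* if some element of $G$ permutes them cyclically and fixes every point outside them. Being linked generates an equivalence relation on cells, whose equivalence classes we simply call *classes*.

**Theorem 1.** *Let $G\le S_d$ have $\delta$ cells.*

*(a) $G$-VASS-Reach reduces in exponential time to $\delta$-VASS-Reach. It belongs to $\mathcal F_\delta$ if $\delta\ge3$, and it is PSpace-complete if $\delta\le2\le d$.*

*(b) If at least 40 cells lie outside a largest class, then $G$-VASS-Reach is $\mathcal F_k$-hard whenever $3\le k\le\delta/100-2$.*

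Part (a) contains the upper bounds of [10] for fixed finite groups, since $S_d$ and $A_d$ ($d\geq3$) have one cell and $S_d\wr I_n$ has $n$ cells. The two parts together have the following consequences.

- If $G$ is transitive and does not induce $A_\delta$ or $S_\delta$ on its cells, then its level is $\Theta(\delta)$. Indeed, $G$ then has at least two classes, all of the same size.
- For every $G$, the group obtained by adding 40 fixed coordinates has level $\Theta(\delta)$.
- Very large groups can be hard. For instance, $S_a\wr S_n\wr S_2$ has level $\Theta(n)$ for every $a\ge2$.

The classification is not complete. Part (b) says nothing when one class contains all but at most 39 cells, in which case $G$ induces at least the alternating group on that class.

The proof of (a) extends the run balancing of [10] from symmetric groups to arbitrary cells. The proof of (b) uses Bochert's commutator argument [4] and the multiplication triples and amplifiers of [2, 3, 11]. Its main new step implements nested amplifiers on two families of counters, each of which an adversary may permute at every step.

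**Overview.** Section 2 fixes notation, and Section 3 develops the structure of cells. Section 4 proves the upper bound. Section 5 shows how a $G$-VASS can restrict the permutations applied to its own transitions. Section 6 constructs the amplifiers, and Section 7 completes the lower bound. Section 8 discusses what remains.

## 2. Symmetric VASS

Let $\Omega=\{1,\dots,d\}$. For a vector $v$, we write $\|v\|$ for its maximum norm and $|v|$ for the sum of its entries. A permutation acts by $(\sigma v)(\sigma i)=v(i)$.

A $d$-VASS has finitely many transitions $(q,v,q')$ with $v\in\mathbb Z^d$. Such a transition leads from $q(x)$ to $q'(x+v)$, provided both vectors are nonnegative. The VASS is a *$G$-VASS* if $(q,\sigma v,q')$ is a transition whenever $(q,v,q')$ is one and $\sigma\in G$. It is given by orbit representatives written in binary. The problem $G$-VASS-Reach asks whether a given target configuration is reachable from a given source. The group $G$ is fixed throughout.

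We use the classes $\mathcal F_k$, $k\ge3$, and their reductions as in [15]. Put $\mathbf A_1(n)=2n$ and $\mathbf A_{k+1}(n)=\mathbf A_k^n(1)$. Two-counter machines simulate Turing machines with elementary overhead. Hence, given a two-counter machine and a number $n$ in unary, it is $\mathcal F_k$-hard to distinguish machines that halt within $\mathbf A_k(n)$ steps from machines that never halt.

We need three further results.

- **Steinitz lemma** [8]. Vectors in $\mathbb R^n$ of norm at most 1 and with sum zero can be ordered so that all partial sums have norm at most $n$.
- **Bochert's bound** [4, Theorem 3.3B]. A primitive group of degree $n$ not containing $A_n$ has index at least $\lfloor(n+1)/2\rfloor!$ in $S_n$.
- **Jones's theorem** [9, Theorem 1.2]. In such a group $H$, a nontrivial cycle fixes at most two points. If it fixes two, then $n=q+1$ and $\mathrm{PGL}_2(q)\le H\le\mathrm{P\Gamma L}_2(q)$.

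## 3. Cells

**Leaks.** Let $u\in U\subseteq\Omega$, and let $<$ be a linear order on $\Omega\setminus U$. A *leak from $U$ at $u$* is an element $\sigma\in G$ with the following property. There is a chain $b_1<\dots<b_k$ outside $U$, with $k\ge1$, such that
$$\sigma(u)=b_1,\qquad \sigma(b_i)=b_{i+1}\ \ (i<k),\qquad \sigma(b_k)\in U,$$
and $\sigma$ fixes all other points outside $U$. Intuitively, the counters in $U$ are large and the others are sorted by $<$. A leak then redirects the growth of $u$ to $b_1$ without harming any small counter.

An order admitting no leak *seals* $u$ in $U$. The set $U$ is *closed* if each of its points is sealed by some order. A group on $X$ is *leaky* if no point is sealed in any proper subset of $X$.

**Lemma 2.** *The minimal nonempty closed sets form a $G$-invariant partition of $\Omega$. They are exactly the maximal sets $X$ for which $G[X]$ is leaky.*

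*Proof.* We start with an observation. Let $u\in U'\subseteq U$. Take an order that seals $u$ in $U$, and extend it by placing $U\setminus U'$ on top in any order. Then every leak from $U'$ at $u$ belongs to $G[U]$. Otherwise its chain would start outside $U$, and it would be a leak from $U$.

Let $U_1,U_2$ be closed and $u\in U_1\cap U_2$. Apply the observation to $U_1\cap U_2\subseteq U_1$, ordering $U_1\setminus U_2$ by an order that seals $u$ in $U_2$. A leak from $U_1\cap U_2$ at $u$ would then be a leak from $U_2$. So closed sets are stable under intersection. Orbits are closed, and $G$ permutes the closed sets. The first claim follows.

Let $X$ be a minimal nonempty closed set and $U\subsetneq X$. Let $U_0$ consist of the points sealed in $U$. If $\sigma$ is a leak at $\tau u$ and $\tau\in G[U]$, then $\sigma\tau$ is a leak at $u$. Hence $U_0$ is $G[U]$-invariant. By the observation, $U_0$ is closed, so it is empty.

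Now place any order of $X\setminus U$ above an order that seals $u\in U$ in $X$. There is a leak from $U$ at $u$, and by the observation it lies in $G[X]$. So $G[X]$ is leaky.

Finally, suppose that $G[X']$ is leaky and that $X'$ meets a closed set $X$. Then $X'\subseteq X$, because a leak of $G[X']$ from $X\cap X'$ is also a leak from $X$. ∎

**Lemma 3.** *A leaky group is transitive on points and on unordered pairs. The leaky groups are exactly the groups in (1).*

*Proof.* Let $H$ be leaky on $X$, with $|X|=n\ge2$. Orbits are closed, so $H$ is transitive.

If $D$ were a block with $1<|D|<n$, a leak from $X\setminus D$ would map $D$ to a different set meeting $D$. So $H$ is primitive.

View an orbit of unordered pairs as a graph. Let $bb'$ be an edge and $u$ a third point. The inverse of a leak from $X\setminus\{b,b'\}$ at $u$ maps $bb'$ to $ub$ or $ub'$. Hence "equal or non-adjacent" is an invariant equivalence relation. By primitivity the graph is complete.

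A leak from $\{u\}$ is a cycle through $u$. A given cycle of length $\ell$ through $u$ is a leak for a fraction $1/(\ell-1)!$ of all orders. Therefore
$$\sum_{\text{cycles of $H$ through }u}\frac1{(\ell-1)!}\ \ge\ 1.\tag{2}$$
Assume that $H$ does not contain $A_n$. There are two cases.

*Some cycle fixes two points.* By Jones's theorem and (2), we have $(q-2)!\le|H|\le|\mathrm{P\Gamma L}_2(q)|$. So $q\in\{5,7,8\}$, and $q=5$ gives $\mathrm{PGL}_2(5)$. For $q=7$ there are 56 cycles of length 6, so the sum in (2) is at most $56/5!+336/6!<1$. For $q=8$ there are 216 cycles of length 7, so it is at most $216/6!+1512/7!<1$.

*Every cycle fixes at most one point.* Then $|H|\ge(n-2)!$, and Bochert's bound gives $n\le8$. Apart from those in (1), the primitive groups of such degree and order are the dihedral group of degree 5, $\mathrm{PSL}_2(5)$, $\mathrm{PSL}_3(2)$ and $\mathrm{AGL}_3(2)$. They consist of even permutations. Their cycles have lengths $5,5,7,7$, respectively, and $4,20,48,336$ of them pass through $u$. Each count violates (2).

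Conversely, the nontrivial groups in (1) are primitive. By Lemma 2, it suffices to show that a singleton $\{u\}$ is not closed.

In $S_n$ a transposition is a leak. In $A_n$, either a 3-cycle through $u$ or its inverse is a leak.

In $\mathrm{AGL}_1(5)$ take $u=0$. After multiplying by a unit, we may assume that $1$ is the least point of the order. The maps $2x+1$, $3x+1$ and $x+1$ are the cycles $(0\,1\,3\,2)$, $(0\,1\,4\,3)$ and $(0\,1\,2\,3\,4)$. The first is a leak if $3<2$, the second if $4<3$, and the third otherwise.

Finally, $\mathrm{PGL}_2(5)$ contains $\mathrm{AGL}_1(5)$ as a point stabiliser. ∎

Thus the cells are the minimal nonempty closed sets. We call a cell of size one a *singleton*. No transposition or 3-cycle of $G$ moves a singleton. In particular, each singleton is a class on its own.

**Lemma 4.** *If $\{u\}$ is a cell, then $u$ is sealed in $\{u,u'\}$ for every $u'\ne u$.*

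*Proof.* Call a cycle *compatible* with a cyclic order if it visits its support in that order. Since $\{u\}$ is closed, some cyclic order of $\Omega$ has no compatible cycle of $G$ through $u$. We need such an order in which $u'$ immediately precedes $u$, because every leak from $\{u,u'\}$ at $u$ is then a compatible cycle.

We may assume that $G$ contains a cycle through $u$. Let $X$ be the support of a shortest one, so that $|X|\ge4$. Starting from $X$, add single points for as long as the subgroup supported on the current set remains transitive on it. Call the resulting set $X^+$.

Consider a cyclic order in which $X^+$ is an interval. A compatible cycle $\sigma$ through $u$ that leaves $X^+$ maps exactly one point of $X^+$ to an outside point $y$. Then $G[X^+]$ and its conjugate by $\sigma$ generate a transitive group on $X^+\cup\{y\}$, which is impossible. So only cycles supported in $X^+$ matter. This settles the case $u'\notin X^+$, and we now assume $u'\in X^+$.

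If $X^+\ne X$, then $G[X^+]$ is 2-transitive. Take a cyclic order on $X^+$ without compatible cycles through $u$. Apply an element of $G[X^+]$ that fixes $u$ and maps its predecessor to $u'$.

If $X^+=X$, all cycles of $G[X]$ through $u$ have full support. Consider two cyclic orders $(u,a,b,\dots,u')$ and $(u,b,a,\dots,u')$ that differ only in the positions of $a$ and $b$. If both full cycles belonged to $G$, their quotient would be a 3-cycle through $u$. So one of the two orders works. ∎

The next lemma is Bochert's argument, applied to cells. We identify a set of cells with its union.

**Lemma 5.** *Let $X$ be a cell, and let $P_1,P_2$ be disjoint sets of other cells. For some $i\in\{1,2\}$, the group $G[P_i\cup X]$ maps $X$ only to cells of its own class.*

*Proof.* Suppose that $g\in G[P_1\cup X]$ and $h\in G[P_2\cup X]$ both map $X$ outside its class. Let $t$ be the involution that exchanges $X$ and $hX$ according to $h$ and fixes everything else. Then $t$ and $h$ agree on the support of $g$, so
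$$hgh^{-1}g^{-1}=t\cdot gtg^{-1}.$$
The involution $gtg^{-1}$ exchanges $gX$ and $hX$. Hence the commutator links $X$, $gX$ and $hX$, a contradiction. ∎

## 4. Upper Bound

Fix a leaky group $H$ on a set $X$ of size $n\ge2$, and a number $N\ge1$. A *step* is a vector in $\mathbb Z^X$ of norm at most $N$. To *rearrange* a sequence of steps is to apply an element of $H$ to each of them.

We write $x^\circ=x-(|x|/n)\mathbf 1$ for the centred version of a vector $x$. A *trajectory* is a sequence of real vectors whose consecutive differences are centred steps. These differences have norm at most $2N$. All polynomials in this section may depend on $H$.

We first show that nonconstant steps can be steered in any direction. Put $E=2N|H|^2(2N+1)^n$ and $T=2nN|H|$.

**Lemma 6.** *Let $w\in\mathbb R^X$ satisfy $|w|=0$. A sequence containing at least $T\|w\|$ nonconstant steps can be rearranged so that:*

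- *its centred partial sums stay within distance $E$ of the segment $[0,w]$, and end within distance $E$ of $w$;*
- *if a nonconstant step occurs $m$ times, then each $\sigma\in H$ is applied to at least $m/(2|H|)-|H|$ of these occurrences.*

*Proof.* Let $m_0>0$ be the number of nonconstant steps, and let $v$ be one of them. The matrix $\sum_\sigma(\sigma v)(\sigma v)^{\mathsf T}$ is symmetric and $H$-invariant. By Lemma 3, it has a constant diagonal entry $\alpha$ and a constant off-diagonal entry $\beta$. Since $v$ is nonconstant, $\alpha-\beta\ge1$. Put
$$\lambda_\sigma=\frac1{|H|}+\frac{\langle\sigma v,w\rangle}{(\alpha-\beta)m_0}.$$
These weights are at least $1/(2|H|)$, they sum to 1, and $\sum_\sigma\lambda_\sigma\,\sigma v^\circ=w/m_0$.

To the $j$th occurrence of $v$, apply a permutation $\sigma$ that maximises $j\lambda_\sigma$ minus the number of its earlier uses. After each choice these deficits sum to zero and exceed $-1$, so they have absolute value less than $|H|$. Summing the resulting errors over all possible steps $v$ gives at most $E$. ∎

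Steering makes errors of size $E$, so it is safe only away from the boundary. The next lemma shows how to leave the boundary. Inequalities between a vector and a number are meant coordinatewise.

**Lemma 7.** *Fix $K\ge E$. For $B\subsetneq X$ and $S\ge0$ there is a number $W=W_{|B|}(S)$, polynomial in $N,K,S$, with the following property. Let $z_0,\dots,z_f$ be a trajectory with $\|z_f-z_0\|\ge W$, and let $h_0,\dots,h_f\ge0$. Suppose that $z_0\ge-S$ and $z_t\ge-h_t$ on $B$ for all $t$. Then some prefix $z_0,\dots,z_\ell$ has a rearrangement $z'_0=z_0,\dots,z'_\ell$ with*
$$z'_t\ge-h_t\ \text{ on }B\ \ (t\le \ell),\qquad z'_\ell\ge K\ \text{ on }B.$$
*Both the prefix and its rearrangement stay within distance $W$ of $z_0$.*

*Proof.* We use induction on $|B|$. For $B=\emptyset$ take $W=\ell=0$.

Let $B\neq\emptyset$. We may lower $h_t$ to $\max(0,-\min_Bz_t)$. Then $h_0\le S$ and $|h_t-h_s|\le\|z_t-z_s\|$. Put $x_t=z_t+h_t\mathbf 1$.

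*Claim.* Suppose that $x_c(u)-x_0(u)\ge D$ for some $u\in X$ and some time $c$. Then there are $b\in B$ and a trajectory $y$, obtained by applying one element of $H$ to all steps after some time $a\le c$, such that:

- $y_t\ge-h_t$ on $B\setminus\{b\}$ for all $t$;
- $y_t(b)\ge-h_t$ for $t\le c$;
- $y_c(b)+h_c\ge D$.

If $u\in B$, take $y=z$ and $b=u$. Otherwise choose $a\le c$ minimising $x_a(u)$, and order $B$ by the values of $x_a$. Apply a leak $\sigma$ from $X\setminus B$ at $u$. For $t\ge a$ we have
$$y_t(\sigma i)+h_t=x_t(i)+x_a(\sigma i)-x_a(i).$$
The claim follows with $b=\sigma u$, because $x_a$ is nondecreasing along the chain of the leak.

Write $W'=W_{|B|-1}$ and set
$$M=S+2N+W'(0)+K,\qquad W_1=M+W'(0)+2NTn(M+E),$$
$$W_2=n\big(S+W_1+W'(W_1)+K\big).$$
Take $W=3(W_2+2N)+W'(W_1)+W'(0)+n(M+E)+E$. Let $e$ be the first time at which $h_e\ge W_1$ or $\|z_e-z_0\|\ge W_2$.

**Case I: $h_e<W_1$.** Some coordinate of $z_e-z_0$ is at least $W_2/n$. The claim with $c=e$ and $D=W_2/n-S$ gives $y_e(b)\ge W'(W_1)+K$. Apply the induction hypothesis to $B\setminus\{b\}$ and to $y$ from time $e$ on, with parameter $W_1$. Meanwhile coordinate $b$ stays at least $K$.

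**Case II: $h_e\ge W_1$.** Let $c$ be the last time before $e$ with $h_c\le M$. Then $h_c>M-2N$, and $h_t\ge h_c$ on $[c,e]$. The mean of $x_c-x_0$ is $h_c-h_0$. So the claim applies with $D=M-2N-S=W'(0)+K$.

Apply the induction hypothesis to $B\setminus\{b\}$ and the trajectory $y_t+h_c\mathbf 1$ on $[c,e]$, with the numbers $h_t-h_c$ and parameter $0$. Its displacement is at least $W_1-M$, which suffices. We reach a time at which all coordinates in $B$, including $b$, are at least $K-h_c$.

At least $Tn(M+E)$ nonconstant steps remain before time $e$. Steer them by Lemma 6, with $w=M+E$ on $B$, $w=-|B|(M+E)$ at one point outside $B$, and $w=0$ elsewhere. The coordinates in $B$ stay at least $-h_c$, and they end at least $K$.

In both cases all displacements are bounded by $W$. ∎

**Lemma 8.** *There is a polynomial $P$ with the following property. Let $x_0,\dots,x_f\in\mathbb N^X$ differ by steps, with $\|x_0\|,\|x_f\|\le N$. Then some rearrangement leads from $x_0$ to $x_f$ through nonnegative vectors $x$ satisfying $\|x^\circ\|\le P(N)$.*

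*Proof.* Put $z_t=x_t^\circ$ and $\rho_t=-\min z_t$. Then $\|z_t\|\le n\rho_t$. Rearranging preserves means, and $\rho_t$ is at most the mean of $x_t$. So a rearranged trajectory $z'$ gives nonnegative vectors whenever $z'_t\ge-\rho_t$.

We use the following consequence of the Steinitz lemma, in the manner of [5]. Let $\Lambda=(12nE+1)^n$. If integer vectors of norm at most $2N$ have a sum $\Delta$ of norm at most $3E$, then at most $\Lambda$ of them have sum $\Delta$. Indeed, take a minimal such family, add $-\Delta$, order the vectors by the Steinitz lemma, and rotate the order so that $-\Delta$ comes last. The partial sums before the last term are distinct and have norm at most $6nE$.

Define
$$K=2E+2N\Lambda,\qquad W=W_{n-1}(0),\qquad M_0=W+K+2N,\qquad \Lambda'=2|H|(\Lambda+|H|).$$
Call the numbers $M_0+j(W+2N+1)$, for $1\le j\le\Lambda'(2N+1)^n+1$, *thresholds*. Let $M_1$ be the largest threshold, and put
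$$M_2=M_1+W+2NT(nM_1+W).$$
We treat separately each maximal time interval on which $\rho\ge M_0$ and in which $\rho$ reaches $M_2$. Let $t_1$ and $t_2$ be its first and last times with $\rho\ge M_2$. At both ends of the interval, $\rho<M_0+2N$.

**Leaving the boundary.** For a threshold $M$, let $c$ be the last time before $t_1$ with $\rho_c\le M$. Choose $u$ with $z_c(u)\ge0$. Apply Lemma 7 to $B=X\setminus\{u\}$ and the trajectory $z_t+\rho_c\mathbf 1$ on $[c,t_1]$, with $h_t=\rho_t-\rho_c$ and $S=0$. Coordinate $u$ stays at least $-W\ge K-\rho_c$. We obtain a *window* $[c,\ell]$ and a nonnegative rearrangement of it with $z'_\ell\ge K-\rho_c$ on all of $X$.

Within this window $\rho\le M+W$, so the windows of different thresholds are disjoint. Choose a window that avoids the last $\Lambda'$ occurrences before $t_1$ of every step. Each step occurring in this window then occurs at least $\Lambda'$ times between $\ell$ and $t_1$.

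**Moving to the centre.** Steer the steps between $\ell$ and $t_1$ with $w=-z'_\ell$. The choice of $M_2$ provides enough nonconstant steps. On this *steering interval* we have
$$z'_t\ge K-E-\rho_c\ge-\rho_t+2N\Lambda,$$
and $\|z'_{t_1}\|\le E$.

Between $t_1$ and $t_2$, steer with $w=0$, which keeps $\|z'_t\|\le2E$.

After $t_2$, perform the first two constructions in reversed time. This gives a second steering interval and a second window. The resulting trajectory starts within distance $E$ of $0$ at time $t_2$ and ends on the original trajectory.

**Correcting the endpoint.** The two pieces disagree at $t_2$ by at most $3E$. This discrepancy is the sum of the integer vectors $\sigma_tv_t-v_t$ over all modified steps. It therefore disappears when we restore at most $\Lambda$ suitable steps to their original form.

We can avoid restoring steps inside the windows. By Lemma 6, every combination of a nonconstant step and a permutation used in a window occurs at least $\Lambda$ times in the adjacent steering interval, and we restore those occurrences instead.

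The windows are thus unaffected, and between them the trajectory changes by at most $2N\Lambda$. The margins above absorb this change. Finally, every modified vector has polynomial norm, and every unmodified one has $\rho<M_2$. ∎

*Proof of Theorem 1(a).* Let $N$ bound the norms of the transitions, the source and the target. Given a run, apply Lemma 8 with $H=G[X]$ to each cell $X$ of size at least two, one cell at a time. Each application uses transitions of the same $G$-VASS and leaves the other cells unchanged. We obtain a run in which counters of the same cell always differ by at most a polynomial $D(N)$.

We simulate such runs as in [10, Section 6]. The new VASS has one counter $y_X$ per cell, and its states are pairs $(q,o)$ with $o\in\{0,\dots,D(N)\}^\Omega$. A configuration represents $q(o+\sum_Xy_X\mathbf 1_X)$. There is a transition from $(q,o)$ to $(q',o')$ with effect $w$ whenever
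$$\Big(q,\ o'-o+\sum_Xw_X\mathbf 1_X,\ q'\Big)$$
is an original transition. Every new run represents an original run. Conversely, a balanced run is represented by taking $y_X$ to be the minimum over $X$.

The new VASS has size polynomial in the unary size of the input. The $\mathcal F_\delta$ bound now follows from [7]. For $\delta\le2$, shortest runs have length polynomial in the unary size [6], which gives PSpace. Hardness holds for every group of degree at least two [10, Section 3]. ∎

## 5. Breaking Symmetry

**Patterns.** Let $B=\{b_1,\dots,b_m\}\subseteq\Omega$. Assign to its points *weights* $w_1,\dots,w_m$ that are distinct positive powers of a base larger than $m$. The *pattern of phase $i$* is the vector
$$p(b_j)=w_j\cdot\big((j-i)\bmod m\big).$$
A *tick* subtracts $w_j$ from $b_j$ for each $j\ne i$, and adds $(m-1)w_i$ to $b_i$. It leads to the pattern of the next phase. A tick may also replace $w_i$ by any unused power.

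Order $B$ by putting $b_i$ first and the other points by increasing weight. Suppose that a configuration has the pattern $p$ on $B$, that $v$ acts as a tick on $B$, and that $\sigma v$ can be fired. For $b'<b$ we have $p(b')+v(b)<0$. Hence
$$\text{for every }b\in B,\ \text{ either }\sigma(b)\notin B\text{ or }\sigma(b)\ge b.\tag{3}$$
In particular, if $\sigma$ preserves $B$, then it fixes $B$ pointwise. If the base exceeds $m+\|s\|$, then (3) also holds for the step leading directly from $p$ to a vector $s\in\mathbb N^B$.

**Lemma 9.** *Let $\{u\}$ and $\{u'\}$ be distinct cells, and let $B=\Omega\setminus\{u,u'\}$. Then $G[B]$-VASS-Reach reduces in polynomial time to $G$-VASS-Reach.*

*Proof.* Consider a $G[B]$-VASS with transitions of norm at most $N$, source vector $s$ and target vector $t$. Let $m=|B|\geq 1$ and $\mu=3mN+1$. We list coordinates in the order $u,u',B$.

We first build a loop whose only possible execution has effect $(2\mu,\mu,0)$. By Lemma 4, there are orders on $B$ that seal $u$ and $u'$, respectively, in $\{u,u'\}$. Choose two disjoint systems of weights, one increasing along each order. The loop consists of four rounds of $m$ ticks. The first round switches to the weights of $u'$, the second keeps them, the third switches to the weights of $u$, and the fourth keeps them.

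Let $M$ exceed all entries of all patterns. Each tick subtracts $M$ from both $u$ and $u'$, with two exceptions. In the fourth round, at the phase of the least point in the order for $u$, the tick instead increases $u$. In the second round, the corresponding tick increases $u'$. The two increments are chosen to give the desired total effect.

An ordinary tick can be fired only with a permutation preserving $\{u,u'\}$. By (3), this permutation fixes $B$. It is then the identity, since $(u\,u')\notin G$.

For the tick that increases $u$, we still have $\sigma(u')\in\{u,u'\}$. If $\sigma(u)\in B$, then (3) makes $\sigma$ a leak at $u$ for the sealing order, which is impossible. So again $\sigma$ is the identity. The tick that increases $u'$ is symmetric.

Start from $(O+M,O+M,p)$, where $p$ is the initial pattern and $O\ge4mM+3|s|$. After $A$ iterations of the loop, subtract $M$ from $u$ and $u'$ while going directly from $p$ to $s$. This step is forced as well, and it reaches $(O+2\mu A,\,O+\mu A,\,s)$.

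Now simulate each transition of effect $v$ by one of effect
$$\hat v=(3|v|-2\mu,\ -\mu,\ v).$$
The target vector is $(O+3|t|-3|s|,\,O,\,t)$. Consider the linear form
$$J(x)=3x(u)+\big(x(u)+x(u')\big)-3|x|.$$
It has the same value at the start of the simulation and at the target, and $J(\hat v)=0$. The entries of $\hat v$ at $u$ and $u'$ are its strictly smallest and strictly second smallest entries. Hence $J(\sigma\hat v)\ge0$, with equality only if $\sigma\in G[B]$. Every run to the target therefore yields a run of the given system.

Conversely, a run of length $A$ is simulated after $A$ iterations of the loop. ∎

Singleton cells in $B$ remain singleton cells of $G[B]$. So Lemma 9 can be iterated to remove any even number of singletons. This already strengthens the bound of [10] for cyclic groups.

**Corollary 10.** *Suppose that all cells are singletons, as is the case for every primitive group outside (1). If only the identity fixes some set of $b$ points, then $(d-b-1)$-VASS-Reach reduces in polynomial time to $G$-VASS-Reach. In particular, for $d\ge4$ the group $Z_d$ is at least as hard as dimension $d-2$.*

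**Nets.** Larger cells can test that a counter is nonempty without consuming it. We express this using *nets*. A net is like a VASS, except that its counters are called *places* and a transition carries two nonnegative vectors $\alpha,\beta$. The transition requires $x\ge\alpha$ and leads from $x$ to $x-\alpha+\beta$. We call an ordinary run of a net *straight*, to distinguish it from runs whose transitions are permuted.

**Lemma 11.** *Let $Y$ be a set of cells such that $G[Y]$ fixes every singleton in $Y$. Suppose that $Y$ contains no singleton, or that the number of singletons outside $Y$ is even. From a net with places $Y$, a source and a target, one can compute in polynomial time an instance of $G$-VASS-Reach such that:*

- *if the net has a straight run from source to target, then the instance is positive;*
- *if the instance is positive, then the net has such a run with each transition permuted by some element of $G[Y]$.*

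*Proof.* If $Y$ contains a singleton, first remove all singletons outside $Y$ by Lemma 9. Let $B$ consist of the remaining points outside $Y$. We keep a pattern on $B$, store its phase in the state, and perform a tick in every step. Let $M$ exceed all pattern entries.

A singleton represents its place directly. A larger cell represents the value $h$ by holding $M+h$ tokens in total. In the source and target, these tokens lie on its first counter.

A net transition is simulated by two steps. On a singleton $X$, their effects are $-\alpha(X)$ and $+\beta(X)$. On the first two counters of a larger cell $X$, their effects are
$$\big(-M-\alpha(X),\ M+\beta(X)\big)\qquad\text{and}\qquad\big(M+\beta(X),\ -M-\beta(X)\big).$$
We allow idle net transitions at the end, so that the pattern can return to its initial phase. Straight runs are then clearly simulated.

Conversely, every step has an entry at most $-M$ in each larger cell of $Y$. No such cell can therefore be mapped into $B$. Singletons of $Y$ cannot be mapped into $B$ either, since $B$ contains no singleton when $Y$ does. So each permutation used preserves $B$, and by (3) it lies in $G[Y]$.

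If the first step is permuted by $\sigma$, it requires at least $M+\alpha(X)$ tokens in the larger cell $\sigma X$ and changes their number by $\beta(X)-\alpha(X)$. The second step changes the total of no larger cell. Singletons are fixed in both steps. The two steps thus implement the $\sigma$-image of the net transition. ∎

## 6. Two Classes

In this section the places of a net are split into two sets $L$ and $R$, each numbered $1,2,\dots$. A *twisted* run may apply to each transition its own permutation preserving $L$ and $R$. The *nominal effect* of a part of such a run is the sum of the effects of its unpermuted transitions. Complete runs start and end with all places empty.

**Theorem 12.** *Fix $k\ge3$, $|L|\ge6k+10$ and $|R|\ge9$. From a two-counter machine $\mathcal M$ and a number $n$ in unary, one can compute in polynomial time a net such that:*

- *if $\mathcal M$ halts within $\mathbf A_k(n)$ steps, then the net has a complete straight run;*
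- *if the net has a complete twisted run, then $\mathcal M$ halts.*

We use $L$ as a stack of procedure frames, and $R$ to pass data between calls. Each call verifies that its subcalls use their frames correctly.

**Two tools.** Both tools apply to $L$ and to $R$.

Let $e_i$, for $i\le p$, be a positive multiple of the indicator vector of places $1,\dots,i$. A *fill* is a sequence of $p$ nonempty loops, the $i$th of which adds $e_i$. Each iteration also tests that places $1,\dots,i$ are nonempty, except that the first iteration does not test place $i$. Starting from empty places, each twisted loop opens one new place and is then confined to the occupied ones. So *a twisted fill of empty places produces a permutation of its nominal effect*.

A *drain* is the time reversal of a fill. If it leaves all places empty, then their previous content was a permutation of the nominal amount removed.

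The second tool concerns steps whose nominal effects satisfy
$$v(1)\le\dots\le v(p)<v(j)\qquad\text{for all }j>p.\tag{4}$$
For $l\le p$, a sequence of such steps changes the total content of places $1,\dots,l$ by at least the nominal amount. If equality holds for every $l\le p$, then each step has its nominal effect on places $1,\dots,p$. Its permutation then preserves this set of places, so the remaining places undergo a twisted run.

Renaming the places of $L$ or $R$ throughout a run preserves twisted runs, and we do so freely.

The following lemma supplies two global equations.

**Lemma 13.** *Let $\phi_1,\phi_2$ be integer weights on the transitions of a net $\mathcal N$, and consider only complete nonempty runs. One can construct a net $\mathcal N'$, with four more places in each of $L$ and $R$, such that:*

- *a straight run of $\mathcal N$ with total weights $\phi_1=\phi_2=0$ yields a straight run of $\mathcal N'$;*
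- *a twisted run of $\mathcal N'$ yields a twisted run of $\mathcal N$ with $\phi_1=\phi_2=0$.*

*Proof.* Number the new places $1,\dots,4$ in both sets. For a vector $x$ with parts $x^L$ and $x^R$, put
$$J(x)=\sum_{l=1}^4\sum_{i\le l}\big(x^L(i)+x^R(i)\big)-5|x^R|.$$
On the indicator vectors of places $1,\dots,i$, the form $J$ takes the values $4,7,9,10$ in $L$ and $-1,-3,-6,-10$ in $R$. Choose multiples $e_i$ in $L$ and $e'_i$ in $R$ of these vectors with $J(e_i)=1260=-J(e'_i)$. Multiply all vectors of $\mathcal N$ by 1260.

The net $\mathcal N'$ first fills both sets simultaneously, its $i$th loop adding $e_i+e'_i$. It then runs $\mathcal N$, with each transition $\tau$ additionally subtracting $\sum_i(a_ie_i+a'_ie'_i)$. We choose the positive integers $a_i,a'_i$ so that:

- $a_2-a'_2=\phi_1(\tau)$ and $a_3-a'_3=\phi_2(\tau)$;
- $a_4=a'_4$ exceeds the norm of the effect of $\tau$;
- the whole effect has $J=0$, which determines $a_1-a'_1$.

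Consider a complete twisted run with nominal effect $X$. We have $J(X)=0$. Also $|X^R|=0$, since twisting preserves totals. After the fill, all steps satisfy (4) in both sets, so each of the eight partial sums in $J(X)$ is at most zero. They must all vanish.

Hence the old places undergo a twisted run of $\mathcal N$. Moreover, the totals of $a_i$ and of $a'_i$ both equal the number of iterations of the $i$th loop. This gives $\phi_1=\phi_2=0$.

Conversely, along a straight run with $\phi_1=\phi_2=0$, the totals of $a_i$ and $a'_i$ agree for $i=2,3,4$. They also agree for $i=1$, by the invariance of $J$. Use these totals as the iteration counts of the fill. ∎

**Data.** A *datum* is a vector $r\in\mathbb N^5$, with coordinates named $\mathsf b,\mathsf c,\mathsf d,\mathsf e,\mathsf p$. The first four coordinates form its *value*, and the last is *padding*. Put $\lambda=1500$. A value is *valid* if it has the form
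$$\langle B,C\rangle=(B,\ C,\ BC,\ \lambda BC),\qquad B,C\ge1.$$
Let $u_i$ have $60/i$ tokens on each of the places $1,\dots,i$. We represent $r$ in $L$ and in $R$ by
$$[r]_L=\sum_jr_ju_j,\qquad [r]_R=\sum_jr_ju_{6-j}.$$
Each unit of a datum thus consists of 60 tokens.

**Procedures.** A *procedure* is a net with three phases. An execution of it is a *call*. Its *frame* consists of places $1,\dots,6$ of $L$, and the remaining places of $L$ are *inner*.

1. The *load* fills $L$ with $u_1,\dots,u_5$ while draining $R$ with $u_5,\dots,u_1$. An iteration of its $j$th loop thus moves one unit of the $j$th coordinate from $R$ to $L$. The vector of iteration counts is the *input* of the call.
2. The *body* consists of steps that *spend* a datum $a$ and *write* a datum $b$, where $a_5\ge1$ and $|a|>|b|$. Such a step subtracts $[a]_L$, adds $[b]_R$, and adds $60(|a|-|b|)$ tokens to place 6 of $L$. It may also execute a step of a subcall, as described below. The body ends with an *idle loop*, each iteration of which moves two tokens from each of places $1,\dots,5$ to place 6.
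3. The *release* is a nonempty loop that removes 10 tokens from each frame place and writes one unit of padding. Every iteration except the last tests that it leaves all six places nonempty.

Every transition preserves the total number of tokens. There are two kinds of procedures.

A *basic* procedure is specified by a linear subset of $\mathbb N^4\times\mathbb N^4$. Its body has one step for the base and a loop for each period. The step for a pair $(a,b)$ spends $(a,|b|+1)$ and writes $(b,0)$. Let Copy be the basic procedure for the identity relation.

A *composite* procedure is specified by a linear set $I$ of positive values and a regular language over previously defined procedures. Its body works as follows.

- The *initialisation* writes an arbitrary datum with value in $I$ and positive padding. Its first step spends one unit of $\mathsf b$. A step writing $b$ spends $|b|$ units of $\mathsf c$ and $|b|$ units of $\mathsf d$.
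- The body then calls the procedures of a word in the language, followed by Copy. These *subcalls* operate on $R$ and on the inner places, renumbered from 1. The first step of each subcall spends one unit of $\mathsf b$. Each step in the load of a subcall spends one unit of $\mathsf d$.
- Each of these steps also spends $\mathrm{cost}(\tau)$ units of $\mathsf e$, as defined below, and a positive amount of padding. For a subcall step, this amount exceeds the norm of its effect in the subcall.

Consequently every body step satisfies (4) in $L$ with $p=5$, and its entry at place 6 is its strictly largest entry in $L$.

The *output steps* of a basic call are all steps after its load. Those of a composite call are the output steps of its final Copy, together with its own release steps. The *output* is the total datum they write. No token is removed from $R$ between the first output step and the end of the call.

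**Defects.** Give a step with nominal effect $v$ on the frame the weight
$$\omega=v(6)-\sum_{l=1}^5\sum_{i\le l}v(i).$$
The *frame defect* of a call is the sum of these weights over its steps.

**Lemma 14.** *A twisted call that starts and ends with $L$ empty has nonnegative frame defect. If the defect is zero, then the body spends exactly the value of the input, and the inner places undergo a twisted run from empty to empty.*

*Proof.* After renaming, the load produces exactly $[r]_L$, where $r$ is the input. Suppose that the release has $m$ iterations. Its tests imply that, just before it, six places hold $10m$ tokens each and all others are empty. At least one of the six was empty after the load. Rename it place 6.

Let $X$ be the nominal effect of the whole call. The body adds $10m$ tokens to place 6, and this is at most the nominal amount. So $X(6)\ge0$. For $l\le5$, places $1,\dots,l$ hold at most $10ml$ tokens after the body. By (4), this gives $\sum_{i\le l}X(i)\le0$. The defect is therefore nonnegative.

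If it is zero, all six inequalities are equalities. Every body step then has its nominal effect on the frame, and its permutation preserves the frame. The inner places are empty before and after the body.

Finally, $X$ vanishes on the frame, and the idle and release steps are constant on places $1,\dots,5$. So if the body spends $a$ in total, then $[r-a]_L$ is constant on these places. The first four coordinates of $r-a$ therefore vanish. ∎

Let $\mathrm{tail}_l(x)$ be the sum of all but the $l$ largest entries of $x$. This function is symmetric, monotone and superadditive. Put
$$\psi(r)=\sum_{l=0}^4\mathrm{tail}_l([r]_R).$$
Each summand is linear in $r$, the five summands determine $r$, and $0\le\psi(r)\le300|r|$.

Suppose that some steps write $r$ in total, and that nothing is removed from $R$ from the first of them until a later load. Suppose that this load has input $r'$ and empties $R$. Just before the load, $R$ holds a permutation of $[r']_R$. By superadditivity, each tail of $[r']_R$ is at least the corresponding tail of $[r]_R$. Hence
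$$\psi(r')-\psi(r)\ge0,\quad\text{with equality only if }r'=r.\tag{5}$$
We call this difference the *transfer defect*.

We can now define $\mathrm{cost}(\tau)$ in a composite procedure. It is the sum of the following terms, where applicable:

- $\lambda$ times the number of units of $\mathsf d$ spent by $\tau$;
- $5\omega$, computed for the frame of the subcall containing $\tau$;
- $\psi$ of the unit loaded, if $\tau$ belongs to the load of that subcall;
- $-\psi$ of the datum written, if $\tau$ is an initialisation step or an output step of a subcall other than the final Copy.

All costs are nonnegative. A load step has $\omega\ge-300$, and $\lambda$ covers this. An initialisation step writing $b$ has cost at least $(\lambda-300)|b|$. A release step has $\omega=140$ and writes one unit. An idle step has $\omega>0$ and writes nothing. Any other body step of a subcall that spends $a$ has $\omega\ge60|a|$, and if it is an output step it writes at most $|a|$ units.

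By construction, a composite body spends in total
$$\lambda\cdot(\text{units of }\mathsf d\text{ spent})+5\sum(\text{frame defects of subcalls})+\sum(\text{transfer defects})\tag{6}$$
units of $\mathsf e$. There is one transfer defect for each subcall. It compares the input of the subcall with the preceding output, or with the initial datum.

**Soundness.** A twisted call is *clean* if it starts and ends with $L$ empty, its load empties $R$, and its frame defect is zero. By Lemma 14, the input and output values of a clean basic call belong to the specified relation.

**Lemma 15.** *A clean composite call with input value $\langle B,C\rangle$ makes $B-1$ subcalls, all of them clean. The first has input value in $I$. Every other subcall has the preceding output as its input.*

*Proof.* By Lemma 14, the body spends exactly $\langle B,C\rangle$, and the subcalls are twisted calls on the inner places and $R$. Counting $\mathsf b$ gives $B-1$ subcalls. Counting $\mathsf c$ shows that the initialisation writes $C$ units. From then until the end of the body, the inner places and $R$ together hold exactly $60C$ tokens.

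Each subcall therefore loads at most $C$ units. Counting $\mathsf d$ shows that the subcalls load $(B-1)C$ units in total, so each loads exactly $C$. Consequently the inner places are empty before each of these loads, and $R$ is empty after it. The inner places are also empty after the last subcall.

By Lemma 14 and (5), all defects in (6) are nonnegative. Since the body spends exactly $\lambda BC$ units of $\mathsf e$, they all vanish. ∎

**Completeness.** Let $a,b$ be positive values. A procedure *realises* $(a,b)$ if, for all sufficiently large $P$, it has a straight call with the following properties. The call starts with $L$ empty and $[(a,P)]_R$ in $R$, and it loads this whole datum. Its output is some $(b,P')$. It ends with $L$ empty and $[(b,P')]_R$ in $R$.

**Lemma 16.** *A basic procedure realises every positive pair in its relation. For a composite procedure, let $a_0\in I$, and suppose that the procedures of a word of length $B-2$ in its language realise $(a_0,a_1),\dots,(a_{B-3},a_{B-2})$. Then it realises $(\langle B,C\rangle,a_{B-2})$ for all sufficiently large $C$.*

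*Proof.* In the basic case, perform the steps that add up to the given pair. In the composite case, take $C$ so large that the paddings $C-|a_i|$ suffice for all subcalls, including the final Copy. Initialise with $(a_0,C-|a_0|)$ and perform these subcalls. All defects vanish, so by (6) the body spends exactly the value $\langle B,C\rangle$.

In both cases, let $Z$ be the number of units loaded, and let $w$ be the number of units in $R$ before the idle loop. Both $w$ and the content of place 6 at that moment are independent of $P$, and the latter is a multiple of 10. For large $P$, we can therefore run the idle loop until place 6 holds $10(Z-w)$ tokens.

The other five frame places have equal contents and hold $50(Z-w)$ tokens together. They only decreased during the body, so they never became negative. The release now empties the frame. ∎

*Proof of Theorem 12.* Let $\mathcal A_1$ be the basic procedure for
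$$(B,2C,D,E)\mapsto(2B,C,D,E).$$
Let $\mathcal A_{j+1}$ be the composite procedure with $I=\{\langle3,C\rangle:C\ge1\}$ and language $\mathcal A_j^*$. Define $f_1(B)=2B$ and $f_{j+1}(B)=f_j^{B-2}(3)$. Induction gives $f_j(n+2)\ge\mathbf A_j(n)+2$. Induction using Lemmas 15 and 16 gives two further facts:

- a clean call of $\mathcal A_j$ with a valid input value has a valid output value;
- for all $B\ge3$ and $C'\geq1$, there is a $C$ such that $\mathcal A_j$ realises $(\langle B,C\rangle,\langle f_j(B),C'\rangle)$.

For the second fact, choose the values of the subcalls from last to first, and then take $C$ large.

Represent the counters $x,y$ of $\mathcal M$ by the value $(x+1,y+1,1,1)$. Each increment, decrement and zero test is then a basic procedure. Let $\mathcal S$ be the composite procedure with $I=\{(1,1,1,1)\}$ whose language consists of the halting control paths of $\mathcal M$, followed by any number of calls to Copy. By Lemma 15, a clean call of $\mathcal S$ with a valid input value witnesses that $\mathcal M$ halts.

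Let Main be the composite procedure with $I=\{\langle n+2,C\rangle:C\ge1\}$ and the single word $\mathcal A_k\mathcal S$. It uses $6k+6$ places of $L$ and five places of $R$.

The net $\mathcal N$ first adds $[r]_R$ for an arbitrary datum $r$ with value $\langle4,C\rangle$. It then calls Main, and finally removes arbitrary tokens from $R$. Let $\phi_1$ be $|r|$ minus the number of units loaded by Main. Let $\phi_2$ be the frame defect of Main plus the transfer defect of its load. Apply Lemma 13 to $\mathcal N$ and these two weights.

Consider a complete twisted run of $\mathcal N$ with $\phi_1=\phi_2=0$. The call of Main starts and ends with $L$ empty, and its load empties $R$ because $\phi_1=0$. Both summands of $\phi_2$ are therefore nonnegative, and so both vanish. Thus Main is called cleanly with a valid input value. By Lemma 15, the same holds for $\mathcal A_k$ and then for $\mathcal S$. Hence $\mathcal M$ halts.

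Conversely, suppose that $\mathcal M$ halts within $\mathbf A_k(n)$ steps. Then $\mathcal S$ realises a pair with first component $\langle f_k(n+2),C'\rangle$ for some $C'$. The procedure $\mathcal A_k$ realises a pair leading from some $\langle n+2,C\rangle$ to this value. Lemma 16, applied to Main, gives a complete straight run with $\phi_1=\phi_2=0$. ∎

## 7. Lower Bound

*Proof of Theorem 1(b).* Let $3\le k\le\delta/100-2$, so that $\delta\ge500$.

**Case I: at least $\delta/2$ cells are singletons.** Let $Y$ be a largest set of singletons with $G[Y]$ trivial, and let $Y'$ consist of the other singletons.

Suppose that $|Y'|>|Y|$. Then $G[Y']$ moves some point $u\in Y'$. By maximality, $G[Y\cup\{u\}]$ is nontrivial, so it also moves $u$. This contradicts Lemma 5, because $u$ is a class on its own. Hence $|Y|\ge\delta/4$.

After deleting at most one point from $Y$, the parity condition of Lemma 11 holds. That lemma reduces reachability in dimension $|Y|\ge2k+3$ to $G$-VASS-Reach. Hardness for $\mathcal F_k$ follows from [1].

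**Case II: more than $\delta/2$ cells are not singletons.** We first choose a union $Z$ of classes that contains no singleton, has at least $\delta/8$ cells, and omits at least 40 cells. If a largest class has at least $\delta/8$ cells, take that class. Otherwise, accumulate classes of non-singleton cells until their union has between $\delta/8$ and $\delta/4$ cells.

We now partition all cells into two sides. Split $Z$ as evenly as possible, and assign each other cell to a side independently and uniformly at random. Call a cell *stable* if the subgroup supported on its side maps it only to cells of its own class.

By Lemma 5, each cell outside $Z$ is stable with probability at least $1/2$, whatever the sides of the other cells. So, for some partition, one side contains ten stable cells outside $Z$. Let $R$ consist of these cells, and let $L$ consist of the cells of $Z$ on the same side. Then
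$$|L|\ge\lfloor\delta/16\rfloor\ge6k+10.$$
The group $G[L\cup R]$ maps every cell of $R$ within its class. It therefore preserves $L$ and $R$, and it fixes every singleton in $R$. If the parity condition of Lemma 11 fails, delete one singleton from $R$. At least nine cells remain.

Apply Lemma 11 with $Y=L\cup R$ to the net of Theorem 12. If $\mathcal M$ halts within $\mathbf A_k(n)$ steps, the resulting instance is positive. If the instance is positive, the net has a complete twisted run, so $\mathcal M$ halts. This proves $\mathcal F_k$-hardness. ∎

## 8. Final Remarks

Theorem 1 answers the question of [10] for all groups in which at least 40 cells lie outside a largest class. A family of such groups has bounded level if and only if its number of cells is bounded. The same criterion holds for transitive groups that induce neither the alternating nor the symmetric group on their cells.

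We have not determined the level when a single class contains almost all cells. Examples are $S_2\wr A_n$, and $S_2\wr S_n$ with one additional fixed coordinate. Our construction needs a second family of places to pass data between calls, and these groups do not provide enough of them. For such groups we prove only the upper bound of Theorem 1(a).

The constants 40 and 100 have not been optimised. The classification of finite simple groups enters only through Jones's theorem, which identifies the leaky groups with the list (1). If cells are defined as minimal nonempty closed sets, the proof of Theorem 1 does not depend on it.
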